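# The stable range of $H^i(\Gamma_{n,s})$ and uniform twisted stability of slope 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saied proved that $H^i(\Gamma_{n,s})$ is representation stable for $s\ge i+n$. We show that this range is sharp exactly when $2n\mid i$. In all other cases stability holds for $s\ge i+\lceil 2n/3\rceil$. We also prove the rank-independent range $s\ge\lfloor 3i/2\rfloor$, which is optimal for every even $i$. The main step is a uniform stability theorem of slope $1/3$ for the homology of $\mathrm{Aut}(F_n)$ with irreducible algebraic coefficients. The best previous slope was $1/4$.

## 1. Introduction

Let $\Gamma_{n,s}$ be the group of homotopy classes of self-equivalences of a rank $n$ graph, relative to $s$ marked points. We work over $\mathbb C$; Theorem A is unaffected by the choice of a field of characteristic zero. Let $N(n,i)$ be the least $N\ge0$ such that $H^i(\Gamma_{n,s})$ is uniformly representation stable for $s\ge N$.

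### Previous results

- Conant, Hatcher, Kassabov and Vogtmann [CHKV] proved $N(n,i)\le 3i$ and computed the cohomology for $n=1,2$. In particular, $N(1,i)=i+1$ for even $i>0$. Carter and Ward [CW] describe the rank two answer as a functor on finite sets.
- Saied [S] proved that $H^i(\Gamma_{n,\bullet})$ is a finitely generated FI-module of weight at most $i$ and stability degree at most $n$. Hence $N(n,i)\le i+n$.
- Miller, Patzt, Petersen and Randal-Williams [MPPR] proved stability of slope $1/4$ for $H_*(\mathrm{Aut}(F_n);V)$, uniformly in the irreducible algebraic representation $V$. They showed that the slope cannot exceed $1/3$, and stated the expectation that $1/3$ is attained.

### New results

**Theorem A.** *Let $n\ge2$ and $i\ge1$.*

1. *The FI-module $H^i(\Gamma_{n,\bullet})$ is free. In particular, its character polynomial is valid for all $s\ge0$.*
2. *We have $N(n,i)\le\lfloor 3i/2\rfloor$, with equality when $i=2n$.*
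3. *If $2n\mid i$, then $N(n,i)=i+n$, the weight is exactly $i$, and the stability degree is exactly $n$.*
4. *If $2n\nmid i$, put $c=\max(1,\lfloor n/3\rfloor)$. Then the weight is at most $i-c$, and*
$$N(n,i)\le\min\Big(i+n-c,\ \frac{3i-c}{2}\Big)\le i+\Big\lceil\frac{2n}{3}\Big\rceil .$$
5. *Uniformly in $n$, the stability degree is at most $i/2+o(i)$, and $N(n,i)\le 4i/3+o(i)$ unless $i=2n$.*

Put $H=H(n)=H_1(F_n;\mathbb C)$. For partitions $\alpha,\beta$, let $W_{\alpha\beta}(n)$ be the irreducible representation of $\mathrm{GL}(H)$ with highest weight $(\alpha_1,\alpha_2,\dots,-\beta_2,-\beta_1)$, padded with zeros in the middle.

**Theorem B.** *Let $n\ge 3p+3$. Let $V$ be an irreducible algebraic representation of $\mathrm{GL}(H)$ on which a scalar $t$ acts by $t^q$. Then*
$$H_p(\mathrm{Aut}(F_n);V)=0\quad\text{unless } p+q=2kn \text{ for an integer } k.$$
*If $p+q=2kn$, write $V\otimes\det^{-2k}=W_{\alpha\beta}(n)$. Then*
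$$H_p(\mathrm{Aut}(F_n);V)\cong H_p(\mathrm{Aut}(F_m);W_{\alpha\beta}(m))\quad\text{for all } m\ge n .$$

This gives the slope expected in [MPPR], at the level of isomorphism types. We make no claim about the stabilisation maps themselves. We also do not know whether the coefficient $2/3$ in Theorem A(4) is optimal.

### Method

We assemble the twisted chains of all the groups $\mathrm{Aut}(F_n)$ into one commutative differential graded algebra $R$. This follows the cellular viewpoint of [GKRW], also used in [MPPR]. The ring $H_0(R)$ is the coordinate ring of a disjoint union of Grassmannians, and Theorem B becomes a regularity bound for the $H_0(R)$-modules $H_p(R)$. We prove this bound using the Frobenius splitting method of Bezrukavnikov [Be] and Inamdar–Mehta [IM], together with Kapranov's resolution of the diagonal [Kap].

Throughout, $S_\lambda$ is a Schur functor and $\lambda'$ is the conjugate partition. We write $M(\lambda)$ for the free FI-module on the Specht module of $\lambda$ [CEF].

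## 2. Freeness and a formula for the stable range

Let $n\ge2$. We use the following result of Kawazumi [Kaw]; see also [RW, Lemma 5.7]. For every $\mathbb C[\mathrm{Out}(F_n)]$-module $V$,
$$H^*(\mathrm{Out}(F_n);V)\to H^*(\mathrm{Aut}(F_n);V)\ \text{ is injective.}\tag{1}$$

**Proposition 2.1.** *As FI-modules,*
$$H^i(\Gamma_{n,\bullet})\cong\bigoplus_\lambda H_{i-|\lambda|}(\mathrm{Out}(F_n);S_{\lambda'}H)^*\otimes M(\lambda).$$

*Proof.* There is an extension $1\to F_n^s\to\Gamma_{n,s}\to\mathrm{Out}(F_n)\to1$ [CHKV]. It shows that the forgetful maps identify $\Gamma_{n,s}$ with the $s$-fold fibre product of $\mathrm{Aut}(F_n)$ over $\mathrm{Out}(F_n)$. The FI-structure is induced by the coordinate projections.

Let $P$ and $P'$ be free resolutions of $\mathbb C$ over $\mathrm{Aut}(F_n)$ and $\mathrm{Out}(F_n)$, and put $C=P_{F_n}$. Then $P'\otimes P^{\otimes s}$ is a free resolution over $\Gamma_{n,s}$. Hence
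$$H_*(\Gamma_{n,s})=H_*(\mathrm{Out}(F_n);C^{\otimes s}),$$
and forgetting a point corresponds to applying the augmentation $C\to\mathbb C$ to one factor.

By (1) and the five-term sequence, the identity in $H^1(F_n;H)=\mathrm{End}(H)$ extends to a class in $H^1(\mathrm{Aut}(F_n);H)$. A representing cocycle gives an equivariant chain map $C\to H[1]$. Together with the augmentation, it gives a quasi-isomorphism $C\to\mathbb C\oplus H[1]$ of augmented complexes.

We may therefore replace $C^{\otimes s}$ by $(\mathbb C\oplus H[1])^{\otimes s}$, naturally in $s$. This complex has zero differential. By Schur–Weyl duality, the dual of its degree $q$ part is $\bigoplus_{|\lambda|=q}S_{\lambda'}H^*\otimes M(\lambda)_s$. ∎

By Pieri's rule, the partition $(s-|\mu|,\mu)$ occurs in $M(\lambda)_s$ exactly when
$$s-|\mu|\ge\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots,$$
and then it occurs once. So multiplicities never decrease with $s$. The last to appear is $\mu=\lambda$, at $s=|\lambda|+\lambda_1$. The injectivity and surjectivity conditions of representation stability already hold for $s\ge|\lambda|$. Thus
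$$N(n,i)=\max\{\,|\lambda|+\lambda_1 : H_{i-|\lambda|}(\mathrm{Out}(F_n);S_{\lambda'}H)\ne0\,\},\tag{2}$$
with $\max\emptyset=0$. Over the same set of partitions, the weight is $\max|\lambda|$ and the stability degree is $\max\lambda_1$ [CEF, §3.2].

## 3. An algebra of graphs

Fix $U=\mathbb C^d$ and $G=\mathrm{GL}(U)$. All constructions below are $G$-equivariant.

A *forested graph* $(\Theta,\Phi)$ consists of a connected based graph $\Theta$ and a forest $\Phi\subset\Theta$. We require that $\Theta$ has no separating edges and that every vertex other than the basepoint $*$ has valence at least three.

The spine $K_n$ of Auter space is contractible, and $\mathrm{Aut}(F_n)$ acts on it with finite stabilisers. It is a cube complex, with one orbit of $p$-cubes for each forested graph of rank $n$ with $p$ forest edges. A face is obtained by collapsing an edge of $\Phi$ or by removing it from $\Phi$ [HV1, HV2].

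Put $R_0=\mathbb C$, and for $n\ge1$ put
$$R_n=C_*(K_n)\otimes_{\mathrm{Aut}(F_n)}\Lambda(H\otimes U)=\bigoplus_{(\Theta,\Phi)}\big(\det(\Phi)\otimes\Lambda(H_1(\Theta)\otimes U)\big)_{\mathrm{Aut}(\Theta,\Phi)} .$$
Here $\det(\Phi)$ is the orientation line of the cube. We call $n$ the *rank* and the homological degree $p$ the *degree*. The skew Cauchy formula gives
$$H_p(R)_n=\bigoplus_\lambda H_p(\mathrm{Aut}(F_n);S_{\lambda'}H)\otimes S_\lambda U.\tag{3}$$

Wedge sum makes $R=\bigoplus R_n$ a differential graded algebra. It is commutative for the sign rule $(-1)^{pp'+qq'}$, where $q$ is the polynomial degree in $U$. We use this sign rule throughout.

Call a forested graph *indecomposable* if $\Theta\setminus *$ is connected. Every forested graph is uniquely a wedge of indecomposable ones. Hence $R=\mathrm{Sym}(Q)$ as a graded algebra, where $Q$ is the sum of the terms indexed by indecomposable graphs.

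**Proposition 3.1.** *There is a quasi-isomorphism of algebras $R\to R'=(\mathrm{Sym}(Z),\partial)$ with the following properties.*

- *$Z$ lies in positive ranks, and $Z_m$ is a subquotient of $R_m$.*
- *$Z_1=\Lambda^{\mathrm{even}}U$, in degree $0$.*
- *$Z_m$ vanishes in degrees $p<m-1$.*
- *Every torus weight of $Z_m$ has all its entries in $[0,m]$.*

*Proof.* Put $\delta(\Theta)=2n-\mathrm{valence}(*)$. The Degree Theorem of Hatcher and Vogtmann [HV1] says that the subcomplex $K_{n,e}$ of graphs with $\delta\le e$ is $(e-1)$-connected. So $C_*(K_{n,e},K_{n,e-1})$ is a complex of projective $\mathbb C[\mathrm{Aut}(F_n)]$-modules that is exact in degrees below $e$. Filtering $R$ by $\delta$, we obtain $H_p(\mathrm{gr}_eR)=0$ for $p<e$.

Collapsing an edge at the basepoint lowers $\delta$. All other face maps preserve the number of components of $\Theta\setminus *$. Give $Q=R_+/R_+^2$ its induced differential $\partial_1$. Then $\mathrm{gr}\,Q$ is a direct summand of the complex $\mathrm{gr}\,R$. An indecomposable graph of rank $m$ has $\mathrm{valence}(*)\le m+1$, so $\delta\ge m-1$. Therefore $H_p(Q_m)=0$ for $p<m-1$.

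Choose an equivariant splitting $Q=Z\oplus Q'\oplus\partial_1Q'$ with $Z$ a space of cycles representing $H_*(Q)$. By induction on rank, $Z\oplus Q'\oplus\partial Q'$ freely generates $R$. Let $R'$ be the quotient by the ideal generated by $Q'\oplus\partial Q'$. The word-length filtration, which is finite in each rank, shows that $R\to R'$ is a quasi-isomorphism.

The only graph of rank one is a loop, and its reflection kills $\Lambda^{\mathrm{odd}}U$. The weight bound holds already in $\Lambda(H(m)\otimes U)$. ∎

**Corollary 3.2.** *There is a function $\varepsilon(i)=o(i)$, independent of $n$, with the following property. If $H_p(\mathrm{Aut}(F_n);S_{\lambda'}H)\neq0$ and $i=p+|\lambda|$, then*
$$2\lambda_1\le i+\min(p,\varepsilon(i)).$$

*Proof.* Take $d>|\lambda|$ and a homogeneous basis of $Z$ consisting of weight vectors. By (3), some nonzero monomial in this basis has degree $p$ and weight $\lambda$.

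Consider a generator of rank $m$, degree $e$ and weight $\omega$. If $m=1$, then $2\omega_1\le|\omega|$. If $m\ge2$, then
$$2\omega_1-|\omega|-e\le\omega_1-e\le m-e\le1 .$$
The left side equals $1$ only if $\omega=(m,0,\dots,0)$ and $e=m-1$. Call such a generator *exceptional*. Summing over the factors of our monomial gives $2\lambda_1\le i+x$, where $x$ is the number of exceptional factors. Each of them has positive degree, so $x\le p$.

An exceptional generator has $e+|\omega|=2m-1$ odd, so it squares to zero. The number of exceptional generators of rank $m$ is at most the number $c_m$ of forested graphs of rank $m$, which does not depend on $d$. Thus for every $K\ge1$,
$$x\le c_1+\dots+c_K+\frac{i}{2K+1}.$$
The infimum of the right side over $K$ is $o(i)$. ∎

### The ring $H_0(R)$

For $0\le2k\le d$, let $X_k$ be the Grassmannian of $2k$-dimensional quotients of $U$. It has a tautological sequence $0\to\mathcal K\to U\otimes\mathcal O\to\mathcal Q\to0$. Put $X=\coprod_kX_k$ and $\mathcal O(1)=\det\mathcal Q$.

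**Lemma 3.3.** *The ring $B=H_0(R)$ is generated by $B_1=\Lambda^{\mathrm{even}}U$, and*
$$B\cong\mathbb C\oplus\bigoplus_{n\ge1}H^0(X,\mathcal O(n)).$$

*Proof.* The first claim follows from Proposition 3.1. The group $\mathrm{GL}_n(\mathbb Z)$ is Zariski dense in $\{\det^2=1\}$. So an irreducible algebraic representation has nonzero coinvariants exactly when it is an even power of $\det$. By (3), $B_n=\bigoplus_kS_{(n^{2k})}U$ for $n\ge1$.

By Borel–Weil, $H^0(X,\mathcal O(n))$ is the same representation, and it too is a quotient of $\mathrm{Sym}^nB_1$. The weight $(n^{2k})$ has multiplicity one in $\mathrm{Sym}^nB_1$. Hence the two quotient maps have the same kernel. ∎

## 4. Regularity over $B$

In this section, *sheaves* are $G$-equivariant coherent sheaves on $X$. *Modules* are finitely generated, rank-graded, $G$-equivariant $B$-modules.

Every sheaf has finite length as an equivariant sheaf. The simple sheaves on $X_k$ are the bundles $E=S_a\mathcal Q\otimes S_b\mathcal K$, where $a$ and $b$ are non-increasing integer sequences. We call $(a\,|\,b)$ the weight of $E$. Twisting by $\mathcal O(n)$ adds $n$ to each entry of $a$. We use the following parts of Bott's theorem.

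- If the concatenation $(a,b)$ is non-increasing, then $H^0(E)=S_{(a,b)}U$ and $H^{>0}(E)=0$. Otherwise $H^0(E)=0$.
- If $(a,b)-(1,2,\dots,d)$ has a repeated entry, then $H^*(E)=0$.

Define the *width* of $E$ to be $w(E)=b_1-a_{2k}$, or $-\infty$ if $X_k$ is a point. The width of any sheaf is the maximum over its simple factors. Inspecting weights gives $w(\mathcal F\otimes\mathcal F')\le w(\mathcal F)+w(\mathcal F')$. Bott's theorem gives
$$H^{>0}(\mathcal F(n))=0\quad\text{for } n\ge w(\mathcal F)-1.\tag{4}$$
Consequently, an exact sequence $\mathcal F'\to\mathcal F\to\mathcal F''$ remains exact under $H^0(-(n))$ when $n\ge w(\mathcal F')-1$.

Write $\mathcal F_{\ge r}=\bigoplus_{n\ge r}H^0(\mathcal F(n))$. A module $M$ has an associated sheaf $\widetilde M$ and natural maps
$$\eta_n:M_n\to H^0(\widetilde M(n)).$$
These are bijective for $n\gg0$, and their kernels form the $B_+$-torsion submodule of $M$. Distinct simple sheaves have non-isomorphic spaces of sections in all large twists. Hence, for $E$ simple, multiplicities satisfy
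$$[\widetilde M:E]=[M_m:H^0(E(m))]\quad\text{for } m\gg0.\tag{5}$$

**Definition.** A module $M$ is *$r$-regular* if $w(\widetilde M)\le r$, and $\eta_n$ is surjective for $n\ge r$ and injective for $n>r$.

Let $f:\mathbb Z\to\mathbb Z$ be increasing. Let $C$ be a bounded-below differential graded module over $B$ or $R'$ whose homology groups are modules in our sense. We call $C$ *$f$-bounded* if, for every $p$:

- the sheaf of $H_p(C)$ has width at most $f(p)$;
- the map $\eta_n$ for $H_p(C)$ is surjective for $n\ge f(p)$ and injective for $n\ge f(p+1)$.

When $f(p)=r+p$ we call $C$ *$r$-regular*. This means that each $H_p(C)$ is $(r+p)$-regular. Then the suspension $C[1]$ is $(r-1)$-regular. Keeping separate track of surjectivity and injectivity follows [CEF] and [S].

**Lemma 4.1.** *The class of $f$-bounded complexes is closed under extensions and direct summands.*

*Proof.* Summands are clear. For a triangle $C'\to C\to C''$, apply $\eta_n$ to the exact sequence
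$$H_{p+1}C''\to H_pC'\to H_pC\to H_pC''\to H_{p-1}C'.$$
Suppose $n\ge f(p)$. By (4), the row of sections is exact at the third term. Also $\eta_n$ is surjective at the second and fourth terms and injective at the fifth. So it is surjective at the third.

Suppose $n\ge f(p+1)$. Then the row of sections is exact at the second term. Also $\eta_n$ is surjective at the first term and injective at the second and fourth. So it is injective at the third. ∎

### Tensor products

**Lemma 4.2.** *Let $E,E'$ be simple sheaves of width at most $0$. Put $M=E_{\ge0}$ and $M'=E'_{\ge0}$.*

1. *$\mathrm{Tor}^B_t(\mathbb C,\mathbb C)$ and $\mathrm{Tor}^B_t(M,\mathbb C)$ vanish in ranks $n>t$.*
2. *For $t>0$, $\mathrm{Tor}^B_t(M,M')$ vanishes in ranks $n>t$.*
3. *The map $(M\otimes_BM')_n\to H^0(E\otimes E'(n))$ is bijective for $n\ge1$ and surjective for $n=0$.*

*Proof.* We adapt the argument of [Be]. The weight of $E$ is dominant. It therefore defines an ample line bundle $\mathcal L$ on a partial flag variety $Y_0$, with $H^0(\mathcal L)=H^0(E)$. If $E$ lives on $X_k$, let $I\subset Y_0\times X_k$ be the image of the full flag variety $\mathrm{Fl}$. By relative Borel–Weil, the direct image of $\mathcal L|_I$ on $X$ is $E$. Define $Y_0',\mathcal L',I'$ in the same way from $E'$.

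Fix $n\ge1$. On $Y=Y_0\times X^n\times Y_0'$ take the ample line bundle $\mathcal A=\mathcal L\boxtimes\mathcal O(1)^{\boxtimes n}\boxtimes\mathcal L'$ and the subvarieties
$$D_0=\{(y,x_1)\in I\},\qquad D_j=\{x_j=x_{j+1}\}\ \ (0<j<n),\qquad D_n=\{(y',x_n)\in I'\}.$$

In positive characteristic, $\mathrm{Fl}^{n+2}$ has a Frobenius splitting compatible with all the consecutive partial diagonals [Be, Proposition 1.6]. Each component of $Y$ is the image of $\mathrm{Fl}^{n+2}$ under a bundle of flag varieties. Each $D_j$ meets that component in the empty set or in the image of such a diagonal. So the splitting descends to $Y$, compatibly with all the $D_j$ [Be, Lemma 3.1].

It follows that every subscheme obtained from the $D_j$ by unions and intersections is reduced. It also follows that its ideal sheaf and its structure sheaf, twisted by $\mathcal A$, have no higher cohomology. These conclusions pass to characteristic zero by semicontinuity, as in [Be, Corollary 1.7].

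Put $D_S=\bigcap_{j\in S}D_j$. By reducedness, the ideals of the $D_j$ generate a distributive lattice. So the Čech complex with terms $\mathcal O_{D_S}$ resolves the ideal sheaf of $\bigcup D_j$. By the cohomology vanishing, the complex
$$H^0(Y,\mathcal A)\to\bigoplus_{|S|=1}H^0(D_S,\mathcal A)\to\cdots\to H^0(D_{\{0,\dots,n\}},\mathcal A)$$
is exact except at its first term.

Its last term is $H^0(E\otimes E'(n))$. For $t\ge0$, the term with $|S|=n-t$ is the rank $n$ part of $M\otimes B_+^{\otimes t}\otimes M'$. The restriction maps are the multiplication maps. Thus this is the augmented bar complex in rank $n$, which proves (2), and (3) for $n\ge1$. Omitting $Y_0'$ and $D_n$, or omitting both end factors and $D_0,D_n$, proves (1) in the same way.

Finally let $n=0$. The sheaf $E\otimes E'$ is a direct sum of simple sheaves of width at most $0$ on a single $X_k$. So every $G$-submodule of $H^0(E\otimes E')$ is the space of sections of a direct summand. The image of $H^0(E)\otimes H^0(E')$ generates $E\otimes E'$, because $E$ and $E'$ are globally generated. This image is therefore all of $H^0(E\otimes E')$. ∎

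**Proposition 4.3.** *If complexes $C,C'$ of $B$-modules are $r$-regular and $r'$-regular, then $C\otimes^{\mathbf L}_BC'$ is $(r+r')$-regular.*

*Proof.* By Lemma 4.1 and the Postnikov filtrations, it suffices to treat modules. Only finitely many Postnikov layers affect any given degree.

Let $M$ be an $r$-regular module. The map $M_{\ge r}\to\widetilde M_{\ge r}$ is surjective, with kernel in rank $r$. The functor $\mathcal F\mapsto\mathcal F_{\ge r}$ is exact on sheaves of width at most $r$. So $M$ has a finite filtration whose quotients are of two kinds:

- modules concentrated in a single rank, which is at most $r$;
- modules $E_{\ge r}$, with $E$ simple and $w(E)\le r$.

For a pair of such modules, the claim is Lemma 4.2 after a shift of ranks. Now apply Lemma 4.1. ∎

### The cotangent complex of $B$

**Proposition 4.4.** *Let $\mathbb L_B$ be the cotangent complex of $B$ over $\mathbb C$. For $t\ge1$, the module $H_t(\mathbb L_B)$ vanishes in ranks $n\ge t+4$.*

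*Proof.* For a bimodule $T$, write $\mathrm{HH}(T)=B\otimes^{\mathbf L}_{B\otimes B}T$. We first show that $\mathrm{HH}(B)$ is $2$-regular.

The diagonal of $X_k\times X_k$ has a Koszul resolution [Kap] with $j$-th term
$$\Lambda^j(\mathcal K\boxtimes\mathcal Q^*)=\bigoplus_{|\gamma|=j}S_\gamma\mathcal K\boxtimes S_{\gamma'}\mathcal Q^*,\qquad \gamma_1\le2k,\quad\gamma_1'\le d-2k .$$
The two factors have widths at most $\gamma_1$ and $\gamma'_1$.

Neither factor has higher cohomology in any twist $e\ge0$. Indeed, suppose the weight of $S_\gamma\mathcal K(e)$ is not dominant, so that $\gamma_1>e$. Then $\gamma_1-2k-1$ is one of $e-1,\dots,e-2k$. Similarly, if $\gamma_1'>e$, then $e-\gamma_1'-2k$ is one of $-2k-1,\dots,-d$. In both cases Bott's theorem says that all cohomology vanishes.

For $u=1,2$, consider the bimodule
$$T^u=\bigoplus_{e\ge1,\ e'\ge u}H^0(X\times X,\mathcal O_\Delta(e,e'))=\bigoplus_{e\ge1,\ e'\ge u}B_{e+e'},$$
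graded by $e+e'$. Taking sections of the Koszul resolution gives a finite resolution of $T^u$. Its $j$-th term is a sum of bimodules $(S_\gamma\mathcal K)_{\ge1}\otimes(S_{\gamma'}\mathcal Q^*)_{\ge u}$ with $|\gamma|=j$.

We have $\mathrm{HH}(M\otimes M')=M\otimes_B^{\mathbf L}M'$, and
$$\max(1,\gamma_1)+\max(u,\gamma_1')-|\gamma|\le u+1.$$
By Proposition 4.3 and Lemma 4.1, $\mathrm{HH}(T^u)$ is $(u+1)$-regular.

There is an exact sequence of bimodules
$$0\to T^2\to T^1\to B_{\ge2}\to0 .$$
The first map sends $x_{(e,e')}$ to $x_{(e,e')}-x_{(e+1,e'-1)}$, and the second adds the components. Both $\mathrm{HH}(T^1)$ and $\mathrm{HH}(T^2)[1]$ are $2$-regular, so $\mathrm{HH}(B_{\ge2})$ is $2$-regular. By Lemma 4.2(1), the remaining subquotients $B_0$ and $B_1$ of $B$ contribute $1$-regular complexes. So $\mathrm{HH}(B)$ is $2$-regular.

In characteristic zero, $H_t(\mathbb L_B)$ is a $B$-module summand of $H_{t+1}\mathrm{HH}(B)$ [Q, §8]. For $t\ge1$ it is $B_+$-torsion, because $\operatorname{Spec}B$ is smooth away from its vertex. But $H_{t+1}\mathrm{HH}(B)$ is $(t+3)$-regular, so it has no torsion in ranks above $t+3$. ∎

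## 5. Proof of Theorem B

The first homology needs a direct calculation.

**Lemma 5.1.** *The module $H_1(R)$ is $3$-regular.*

*Proof.* By Proposition 3.1, $Z$ is finite-dimensional in each degree. So every $H_p(R)$ is finitely generated over $B$.

Let $n\ge3$, and let $\mathrm{IA}_n$ be the kernel of $\mathrm{Aut}(F_n)\to\mathrm{GL}_n(\mathbb Z)$. We use two known facts.

- The Johnson homomorphism identifies $H_1(\mathrm{IA}_n)$ with $A(n)=H^*\otimes\Lambda^2H$ (Cohen–Pakianathan, Farb, Kawazumi [Kaw]).
- $H_1(\mathrm{GL}_n(\mathbb Z);V)=0$ for every algebraic representation $V$ [BMS, §16].

For $V$ irreducible, the five-term sequence therefore ends with
$$H_2(\mathrm{GL}_n(\mathbb Z);V)\to(A(n)\otimes V)_{\mathrm{GL}_n(\mathbb Z)}\to H_1(\mathrm{Aut}(F_n);V)\to0 .$$
If the central element $-1$ acts on $V$ by $-1$, the first term vanishes. Otherwise the second term vanishes. In both cases the second map is an isomorphism.

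For a system $T=(T(n))$ of representations with stabilisation maps, put
$$M^T=\bigoplus_{n\ge3}\big(T(n)\otimes\Lambda(H(n)\otimes U)\big)_{\mathrm{GL}_n(\mathbb Z)} .$$
We have shown that $H_1(R)_{\ge3}=M^A$. By naturality, multiplication by $B_1$ is induced by $A(n)\to A(n+1)$ and the identification
$$\Lambda(H(n)\otimes U)\otimes\Lambda U=\Lambda(H(n+1)\otimes U).$$

Contraction gives an exact sequence of systems $0\to A^0\to A\to H\to0$, where $A^0=W_{(1,1),(1)}$. By semisimplicity, $M^A$ is an extension of $M^H$ by $M^{A^0}$. The skew Cauchy formula gives
$$M^H_n=\bigoplus_{k\ge1}S_{(n^{2k-1},\,n-1)}U,\qquad M^{A^0}_n=\bigoplus_{k\ge1}S_{(n^{2k-1},\,n-2,\,1)}U .$$

Let $T$ be $H$ or $A^0$. The irreducible representation $T(n+1)$ is generated by $T(n)$. The reflection in the last coordinate kills the contribution of $\Lambda^{\mathrm{odd}}U$. Hence $M^T_{n+1}=B_1M^T_n$.

By Pieri's rule, the $k$-th summand of $M^T_{n+1}$ can arise only from the $k$-th summand of $M^T_n$. So $B_1$ kills no nonzero summand. The summands are irreducible and pairwise non-isomorphic, so $M^T$ has no $B_+$-torsion. Thus $\eta_n$ is injective on $H_1(R)$ for $n\ge3$.

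By (5), the simple factors of the sheaf of $H_1(R)$ have weights
$$(0^{2k-1},-1\,|\,0,\dots,0)\quad\text{and}\quad(0^{2k-1},-2\,|\,1,0,\dots,0),$$
one for each nonzero summand above. Their widths are at most $3$. By (4), the source and target of $\eta_n$ have the same dimension for $n\ge3$. ∎

**Proposition 5.2.** *The sheaf of $H_p(R)$ has width at most $3p$, and $\eta_n$ is bijective on $H_p(R)$ for $n\ge3p+3$.*

*Proof.* The case $p=0$ is Lemma 3.3. For $p\ge1$ we use the model $R'$.

Adjoin free generators to $R'$ to kill its homology in positive degrees. This gives a quasi-isomorphism
$$B'=R'\otimes\mathrm{Sym}(J)\to B,$$
where $J$ lies in positive ranks and in degrees at least $2$. Kähler differentials give an exact sequence of complexes of free $B$-modules
$$0\to B\otimes Z\to B\otimes(Z\oplus J)\to B\otimes J\to0 .$$
The middle term computes $\mathbb L_B$. Put $C=B\otimes Z$ and $L=(B\otimes J)[-1]$. Then $L$ lies in degrees at least $1$, and there are exact sequences
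$$H_{j+1}(\mathbb L_B)\to H_j(L)\to H_j(C)\to H_j(\mathbb L_B).\tag{6}$$

*Step 1: the Hodge filtration.* Let $\Omega=B'\otimes\mathrm{Sym}(J[-1])$ be the total de Rham complex of $B'$ relative to $R'$. The filtration $\Omega^{\ge m}$ by form degree is finite in each rank. By the algebraic Poincaré lemma, $R'\to\Omega$ is a quasi-isomorphism.

The $m$-th graded piece is quasi-isomorphic to $\mathrm{Sym}^m_B(L)$, and $\Omega^{\ge m}$ lies in homological degrees at least $m$. Therefore
$$H_p(R)=H_p(\Omega^{\ge1})\ \text{ for } p\ge1,\qquad\text{and}\qquad H_1(R)=H_1(L).$$

*Step 2: $H_j(C)$ is $(2j+2)$-regular.* The free module $C_j$ is generated in ranks $m\le j+1$. A generator of rank $m$ has all its weight entries in $[0,m]$. So the simple factors of the sheaf $Z_m\otimes\mathcal O(-m)$ have $a_{2k}\ge-m$ and $b_1\le m$. Hence $w(\widetilde C_j)\le2j+2$. By Lemma 3.3, $\eta_n$ is bijective on $C_j$ for $n>j+1$.

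For $n\ge2j+2$, the cycles in $(C_j)_n$ are therefore the sections of the twisted cycle sheaf. They surject onto the sections of the twisted homology sheaf, by (4) applied to the boundary sheaf in $\widetilde C_j$.

For $n\ge2j+3$, apply (4) to the cycle sheaf in $\widetilde C_{j+1}$, which has width at most $2j+4$. It shows that $(C_{j+1})_n$ surjects onto the sections of the twisted boundary sheaf. This gives injectivity of $\eta_n$ on $H_j(C)$.

*Step 3: $H_j(L)$ is $3j$-regular for all $j\ge1$.* For $j=1$ this is Lemma 5.1. For $j\ge2$ we have $3j\ge2j+2$ and $3j\ge j+4$. By Step 2, $H_j(C)$ is $3j$-regular. By (6) and Proposition 4.4, the map $H_j(L)\to H_j(C)$ is surjective in ranks $n\ge3j$ and injective in ranks $n>3j$. The claim follows.

*Step 4: conclusion.* Put $f(p)=3p$. The Postnikov filtrations build $L^{\otimes_Bm}$ from the complexes
$$\big(H_{j_1}L\otimes^{\mathbf L}_B\cdots\otimes_B^{\mathbf L}H_{j_m}L\big)[j],\qquad j=j_1+\dots+j_m .$$
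By Step 3 and Proposition 4.3, the homology of such a complex in degree $p=j+t$ is $(3j+t)$-regular. Since $t\ge0$, it is $3p$-regular.

By Lemma 4.1, $L^{\otimes_Bm}$ is $f$-bounded for $m\ge1$, and so is its summand $\mathrm{Sym}^m_B(L)$. Hence every $\Omega^{\ge1}/\Omega^{\ge m}$ is $f$-bounded. For $m>p\ge1$, the $p$-th homology of this quotient is $H_p(R)$. ∎

**Proof of Theorem B.** Twisting $V$ by $\det^2$ does not change the $\mathrm{Aut}(F_n)$-module, and it adds $2n$ to $q$. So we may assume that $V=S_{\lambda'}H$, with $\lambda_1\le n$ and $q=|\lambda|$. Take $d>p+q$.

For each $k$ with $0\le2k\le d$, exactly one simple sheaf $E_k$ on $X_k$ satisfies $H^0(E_k(n))=S_\lambda U$. Its weight is $\lambda-(n^{2k})$. By (3), (4) and Proposition 5.2,
$$\dim H_p(\mathrm{Aut}(F_n);V)=\sum_k\big[\widetilde{H_p(R)}:E_k\big].$$

Fix $k$ and write $V\otimes\det^{-2k}=W_{\alpha\beta}(n)$. For $m\ge n$ we have $H^0(E_k(m))=S_\nu U$, where $\nu'$ is obtained from $\lambda'$ by inserting $m-n$ parts equal to $2k$. Thus $S_{\nu'}H(m)=\det^{2k}\otimes W_{\alpha\beta}(m)$. By (3) and (5),
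$$\big[\widetilde{H_p(R)}:E_k\big]=\dim H_p(\mathrm{Aut}(F_m);W_{\alpha\beta}(m))\quad\text{for } m\gg0 .$$

Lindell [L] proved that $H^p(\mathrm{Aut}(F_m);H^{\otimes x}\otimes(H^*)^{\otimes y})=0$ for $m\gg0$, unless $p=x-y$. The dual of $W_{\alpha\beta}$ is a summand of this coefficient module with $x=|\beta|$ and $y=|\alpha|$. So the $k$-th term of the sum vanishes unless
$$p=|\beta|-|\alpha|=2kn-q .$$

This proves the vanishing statement. If $p+q=2kn$, then $0\le 2k\le d$, and $\dim H_p(\mathrm{Aut}(F_n);V)$ equals the stable dimension for $W_{\alpha\beta}$. The same conclusion applies to $W_{\alpha\beta}(m)$ for every $m\ge n$, which gives the second statement. ∎

## 6. Proof of Theorem A

Part (1) is Proposition 2.1. The character of $M(\lambda)_s$ is given by a single character polynomial for all $s\ge0$ [CEF, §4.1].

For the other parts, let $\lambda$ occur in formula (2), and put $p=i-|\lambda|$. Then $\lambda_1\le n$. By the injectivity statement (1), $H_p(\mathrm{Aut}(F_n);S_{\lambda'}H)\ne0$. Corollary 3.2 gives $2\lambda_1\le i+p$. Therefore
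$$|\lambda|+\lambda_1\le\min\Big(i+n-p,\ \frac{3i-p}{2}\Big).\tag{7}$$
This proves the inequality in part (2).

Suppose $i=2kn$. For $\lambda=(n^{2k})$, the module $S_{\lambda'}H=\det^{2k}$ is trivial for $\mathrm{Out}(F_n)$. So this $\lambda$ occurs, with $p=0$, $|\lambda|=i$ and $\lambda_1=n$. This proves part (3) and the equality in part (2).

Suppose $2n\nmid i$. Then $S_{\lambda'}H$ cannot be an even power of $\det$ with $|\lambda|=i$, so $p\ge1$. Theorem B gives $n\le3p+2$, that is, $p\ge\lfloor n/3\rfloor$. Hence $p\ge c$, and part (4) follows from (7).

For part (5), Corollary 3.2 gives $\lambda_1\le(i+\varepsilon(i))/2$, which bounds the stability degree. If $2n\nmid i$, then $p\ge\lfloor n/3\rfloor\ge\lfloor\lambda_1/3\rfloor$, so
$$|\lambda|+\lambda_1\le i+\lceil2\lambda_1/3\rceil\le 4i/3+o(i).$$
If $2n\mid i$ and $i\ne2n$, then $N(n,i)=i+n\le5i/4$. ∎

## References

- [BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $SL_n$ ($n\ge3$) and $Sp_{2n}$ ($n\ge2$)*, Publ. Math. IHÉS 33 (1967).
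- [Be] R. Bezrukavnikov, *Koszul property and Frobenius splitting of Schubert varieties*, arXiv:alg-geom/9502021.
- [CW] A. Carter, B. C. Ward, *From configuration spaces to graph complexes via FA-modules*, arXiv:2609.04033.
- [CEF] T. Church, J. Ellenberg, B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015).
- [CHKV] J. Conant, A. Hatcher, M. Kassabov, K. Vogtmann, *Assembling homology classes in automorphism groups of free groups*, Comment. Math. Helv. 91 (2016).
- [GKRW] S. Galatius, A. Kupers, O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.
- [HV1] A. Hatcher, K. Vogtmann, *Cerf theory for graphs*, J. London Math. Soc. 58 (1998).
- [HV2] A. Hatcher, K. Vogtmann, *Rational homology of $\mathrm{Aut}(F_n)$*, Math. Res. Lett. 5 (1998).
- [IM] S. P. Inamdar, V. B. Mehta, *Frobenius splitting of Schubert varieties and linear syzygies*, Amer. J. Math. 116 (1994).
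- [Kap] M. Kapranov, *On the derived category of coherent sheaves on Grassmann manifolds*, Math. USSR Izv. 24 (1985).
- [Kaw] N. Kawazumi, *Cohomological aspects of Magnus expansions*, arXiv:math/0505497.
- [L] E. Lindell, *Stable cohomology of $\mathrm{Aut}(F_n)$ with bivariant twisted coefficients*, arXiv:2212.11075.
- [MPPR] J. Miller, P. Patzt, D. Petersen, O. Randal-Williams, *Uniform twisted homological stability*, arXiv:2402.00354.
- [Q] D. Quillen, *On the (co-)homology of commutative rings*, Proc. Sympos. Pure Math. 17 (1970).
- [RW] O. Randal-Williams, *Cohomology of automorphism groups of free groups with twisted coefficients*, arXiv:1604.01701.
- [S] A. Saied, *On the FI-module structure of $H^i(\Gamma_{n,s})$*, arXiv:1506.05861.
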